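# Critical Atom Number of Gap Solitons in Optical Lattices

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Bright matter-wave solitons transport a dense cloud of atoms without spreading, which makes them attractive for atom interferometry. A repulsive condensate can support them when its effective mass is negative. Such gap solitons have been observed in a scalar lattice [1], and negative-mass dynamics has been seen in Raman-coupled, or spin-orbit-coupled, condensates [2].

In a two-component condensate the gap can be opened by the Raman lattice itself [3]. Pötting, Meystre and Wright [4] described these spinor gap solitons and showed how to launch and steer them. They dropped the second spatial derivatives, whose coefficient $M$ is small, and used the Aceves–Wabnitz solitons [5] of the resulting coupled-mode equations. They also cautioned that the solitons need not be stable in the exact Gross–Pitaevskii equation (GPE).

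Later work has largely kept this approximation [6–8]. The coupled-mode equations have oscillatory instabilities of their own [9], and have been justified on finite time intervals in related models [10]. The neglected derivatives were found numerically to spoil the exact localization of the solitons [11], and they destabilize some continuous waves [12]. For spin-orbit-coupled solitons their effect was estimated to be an exponentially slow tunneling, so that coupled-mode stability should carry over [7]. To our knowledge, no stability criterion for the exact equations has been available.

Here we derive such a criterion. We prove that as $M\to0$ the growth rate of perturbations in the exact GPE tends to the larger of two numbers. One is the coupled-mode growth rate. The other belongs to collisions that reverse the momenta of two atoms in different sublevels, a process absent from the coupled-mode equations. For the model of Ref. [4] this second rate is positive precisely when the soliton contains more than

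$$N_c=\frac{K_lA_T}{4a_{sc}} \tag{1}$$

atoms. Here $K_l$ is the laser wave number, $A_T$ the transverse area and $a_{sc}$ the scattering length. The threshold depends on neither the Raman coupling nor the soliton velocity. Above it we prove nonlinear instability, on a time scale that stays finite as $M\to0$.

The underlying mechanism is the mirrorless backward-wave oscillator of nonlinear optics, with its threshold area $\pi/2$ [13], whose link to the Zakharov–Shabat problem is classical [14,15]. Related four-wave mixing is known for matter waves [16] and for uniform counterflows [17]. What we add is its exact reduction for gap solitons, the proof that no other short-wave resonance contributes, and the consequences for the nonlinear GPE.

Section II sets up the model, and Section III solves the backscattering problem. Section IV treats perturbations of all wave numbers. Section V determines the soliton lifetime, and Section VI summarizes the results.

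## II. Atomic gap solitons

### A. The physical model

We use the units of Ref. [4]. The time unit $t_c$ is the inverse two-photon coupling frequency, the length unit is $l_c=t_c\hbar K_l/m$, and the density unit is $\rho_c=\hbar/Ut_c$. Here $U=4\pi\hbar^2a_{sc}/m>0$ describes collisions between the two sublevels. The exact GPE is

$$i\partial_t\psi_\pm=-M\partial_z^2\psi_\pm+e^{\pm iz/M}\psi_\mp+\left(s|\psi_\pm|^2+|\psi_\mp|^2\right)\psi_\pm , \tag{2}$$

with $M=1/(2K_ll_c)$. We allow any ratio $s\ge0$ of self- to cross-interaction. Reference [4] has $s=1$.

Fix a velocity $-1<v<1$ and a shape parameter $0<\eta<\pi$. Put $\gamma=(1-v^2)^{-1/2}$, $\omega=-\gamma^{-1}\cos\eta$ and $\xi=z-vt$. The substitution $\psi_\pm=e^{\pm iz/2M-it/4M-i\omega t}u_\pm(\xi,t)$ gives, without approximation,

$$i\partial_tu_\pm=\left[-M\partial_\xi^2-i(\pm1-v)\partial_\xi-\omega\right]u_\pm+u_\mp+\left(s|u_\pm|^2+|u_\mp|^2\right)u_\pm . \tag{3}$$

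The coupled-mode equations are Eq. (3) with $M=0$.

### B. Soliton solutions

The solitons of Ref. [5] are stationary solutions for $M=0$. We write them as

$$\Phi_\pm=\pm\sqrt{(1\pm v)\rho}\;e^{i\theta_\pm},\qquad \rho=\frac{2\gamma}{\Gamma}\,\frac{\sin^2\eta}{\cosh(2\gamma\xi\sin\eta)+\cos\eta},\qquad \Gamma=1+s\frac{1+v^2}{1-v^2}. \tag{4}$$

The relative phase $\Theta=\theta_+-\theta_-$ is given by $\tan(\Theta/2)=-\tan(\eta/2)\tanh(\gamma\xi\sin\eta)$, and

$$\theta_\pm'=\pm\left[\frac{\omega}{1\mp v}+\gamma\cos\Theta-\left(1+s\frac{1\pm v}{1\mp v}\right)\rho\right]. \tag{5}$$

Substitution into Eq. (3) is immediate with the identities $\rho'=2\gamma\rho\sin\Theta$ and $-\Theta'=\Gamma\rho=2\gamma(\cos\Theta-\cos\eta)$. The scaled atom number is

$$N=\int\left(|\Phi_+|^2+|\Phi_-|^2\right)d\xi=2\int\rho\,d\xi=\frac{4\eta}{\Gamma}. \tag{6}$$

For $s=1$ this is $2\eta(1-v^2)$. The physical atom number is

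$$N_s=A_Tl_c\rho_cN=\frac{K_lA_T}{4\pi a_{sc}}\,N ,$$

so Eq. (1) corresponds to $N=\pi$.

### C. Small perturbations

Set $u=\Phi+f$ and $F=(f_+,f_-,f_+^*,f_-^*)^T$. With $D=-i\partial_\xi$, the terms of Eq. (3) linear in $f$ give

$$i\partial_tF=\left[\Omega(D)+W(\xi)\right]F . \tag{7}$$

The matrix $\Omega(q)$ is diagonal, with entries

$$\Omega_{1,3}=\pm Mq^2+(1-v)q,\qquad \Omega_{2,4}=\pm Mq^2-(1+v)q . \tag{8}$$

The coupling matrix is

$$W=\begin{pmatrix}A&B\\-B^*&-A^*\end{pmatrix},\quad A=\begin{pmatrix}V_+&1+\Phi_+\Phi_-^*\\1+\Phi_+^*\Phi_-&V_-\end{pmatrix},\quad B=\begin{pmatrix}s\Phi_+^2&Q\\Q&s\Phi_-^2\end{pmatrix},$$

where $V_\pm=2s|\Phi_\pm|^2+|\Phi_\mp|^2-\omega$ and $Q=\Phi_+\Phi_-$. The star denotes entrywise conjugation.

We regard Eq. (7) as a complex-linear system and call its evolution group $\mathcal U_M(t)$. This group commutes with the conjugation $\mathcal CF=(F_3^*,F_4^*,F_1^*,F_2^*)^T$, and physical perturbations satisfy $\mathcal CF=F$.

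The *coupled-mode growth rate* $\lambda_0$ is the supremum of $\mathrm{Re}\,\lambda$ over square-integrable modes $e^{\lambda t}F(\xi)$ of Eq. (7) with $M=0$. We set $\lambda_0=0$ if no mode grows.

## III. Backward-wave oscillation

### A. The backscattering channel

The soliton consists of $+$ atoms with momentum near $\hbar K_l$ and $-$ atoms with momentum near $-\hbar K_l$. An elastic collision can reverse both momenta. In Eq. (8) this appears as a crossing of $\Omega_1$ and $\Omega_4$ at $q=-1/M$. For $q=-1/M+p$,

$$\Omega_1=\frac vM-(1+v)p+Mp^2,\qquad \Omega_4=\frac vM+(1-v)p-Mp^2 . \tag{9}$$

The conjugate crossing, of $\Omega_2$ and $\Omega_3$, lies at $q=1/M$.

Writing $(F_1,F_4)=e^{-i(\xi+vt)/M}(a,b)$ and keeping only these two components, we obtain for $M\to0$

$$\partial_ta=(1+v)\partial_\xi a-iV_+a-iQb,\qquad \partial_tb=-(1-v)\partial_\xi b+iV_-b+iQ^*a . \tag{10}$$

Section IV justifies this reduction. Note that $M$ has disappeared. We call the evolution group of Eq. (10) $\mathcal U_B(t)$, and define its growth rate $\lambda_B\ge0$ in the same way as $\lambda_0$.

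The potentials $V_\pm$ are removed by setting $a=e^{i\chi_+}\alpha$ and $b=e^{i\chi_-}\beta$, with $\chi_\pm'=V_\pm/(1\pm v)$. This gives

$$\partial_t\alpha=(1+v)\partial_\xi\alpha+w\beta,\qquad \partial_t\beta=-(1-v)\partial_\xi\beta+w^*\alpha ,$$

where $w=-iQe^{i(\chi_--\chi_+)}$. Equations (4) and (5) show that $|w|=\rho/\gamma$ and

$$(\theta_++\theta_-)'=2v\gamma^2\omega-4sv\gamma^2\rho,\qquad (\chi_--\chi_+)'=-2v\gamma^2\omega+4v\gamma^2\rho .$$

With a suitable choice of the constant in $\chi_-$, therefore,

$$w=\gamma^{-1}\rho\,e^{i\mu R},\qquad R(\xi)=\int_{-\infty}^\xi\rho\,d\xi',\qquad \mu=4(1-s)v\gamma^2 . \tag{11}$$

For equal interactions, or for a soliton at rest, the chirp of the soliton exactly cancels the mean-field phase shifts of the scattered waves. The process is then phase matched across the whole soliton.

For a mode $e^{\lambda t}$ put $\nu=\gamma^2\lambda$ and

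$$(\alpha,\beta)=e^{\lambda t-\nu v\xi}\left(\sqrt{1-v}\,y_1,\ \sqrt{1+v}\,y_2\right).$$

We arrive at the Zakharov–Shabat problem

$$y_1'=\nu y_1-\rho e^{i\mu R}y_2,\qquad y_2'=-\nu y_2+\rho e^{-i\mu R}y_1 . \tag{12}$$

Let $\mathrm{Re}\,\nu>0$. Since $|v|<1$, the mode is square integrable exactly when $y$ behaves as a multiple of $(1,0)e^{\nu\xi}$ at $-\infty$ and of $(0,1)e^{-\nu\xi}$ at $+\infty$.

### B. The critical atom number

The potential in Eq. (12) has area $N/2$, and this fixes the threshold.

*If $N\le\pi$, then $\lambda_B=0$ for all $s$ and $v$. If $N>\pi$ and either $s=1$ or $v=0$, there is a positive real eigenvalue, and*

$$\lambda_B\ \ge\ (1-v^2)\,\frac{N-\pi}{4\int|\xi|\rho\,d\xi}. \tag{13}$$

We use the standard angle argument, as in Ref. [15]. For an eigenfunction with $\mathrm{Re}\,\nu>0$, the angle $\vartheta=\arctan(|y_2|/|y_1|)$ runs from $0$ to $\pi/2$. By Eq. (12) it obeys $\vartheta'\le\rho-\mathrm{Re}\,\nu\,\sin2\vartheta$ almost everywhere. Integration gives $\pi/2<N/2$, which proves the first statement.

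Now let $\mu=0$, $N>\pi$ and $\nu\ge0$. Take the real solution with $e^{-\nu\xi}y\to(1,0)$ at $-\infty$. Its continuous polar angle obeys

$$\vartheta'=\rho-\nu\sin2\vartheta,\qquad \vartheta(-\infty)=0 .$$

For $\nu=0$ we have $\vartheta(0)=N/4>\pi/4$. For $\nu>\rho(0)$ the angle can never reach $\pi/4$. By continuity, some $\nu>0$ gives $\vartheta(0)=\pi/4$.

Because $\rho$ is even, the mirror image $(y_2(-\xi),y_1(-\xi))$ is also a solution. It agrees with $y$ at the origin, so the two coincide and $y$ is an eigenfunction.

The angle crosses multiples of $\pi/2$ only upward. Hence $0\le\vartheta<\pi/2$ and $\vartheta\le R$ for $\xi\le0$. Integrating up to the origin,

$$N-\pi=4\nu\int_{-\infty}^0\sin2\vartheta\,d\xi\ \le\ 8\nu\int_{-\infty}^0R\,d\xi=4\nu\int|\xi|\rho\,d\xi . \tag{14}$$

This proves Eq. (13).

### C. Properties of the instability

Klaus and Shaw [15] proved that for a real, smooth, integrable single-hump potential, all eigenvalues $\nu$ with $\mathrm{Re}\,\nu>0$ are real. Take $s=1$ and $v=0$, so that $N<2\pi$. Every eigenfunction is proportional to its mirror image and has $\vartheta\le R<\pi/2$ for $\xi\le0$. It therefore satisfies $\vartheta(0)=\pi/4$ and Eq. (14).

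It follows that $0\le R-\vartheta\le(N-\pi)/4$ for $\xi\le0$. At threshold $\sin2R=\mathrm{sech}\,2\xi$, and dominated convergence in Eq. (14) gives

$$\lambda_B\sim\frac{N_s}{N_c}-1\qquad(N_s\downarrow N_c).$$

The rate thus rises linearly above threshold, on the scale of the Raman coupling.

Below threshold the soliton acts as a phase-conjugate mirror. For $\mu=\nu=0$, Eq. (12) has the solution $y=(\cos R,\sin R)$. In Eq. (10), a resonant probe is therefore transmitted with flux gain $\sec^2(\pi N_s/2N_c)$, and generates a conjugate wave of relative flux $\tan^2(\pi N_s/2N_c)$.

## IV. Growth rate in the exact model

We now consider Eq. (7) at all wave numbers. Let $P_n$ project on $n\le q<n+1$, and define

$$\|F\|=\sum_{n\in\mathbb Z}\|P_nF\|_2 .$$

This is the norm of the modulation space $X=M^{2,1}$ [18]. It dominates the $L^2$ and supremum norms up to constants, is finite on $H^1$, and satisfies $\|fg\|\le C\|f\|\|g\|$. Multiplication by a plane wave changes it by at most a factor of two, so short and long waves carry equal weight.

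Unitary Fourier multipliers are isometries of $X$, whence $\|\mathcal U_M(t)\|\le e^{C|t|}$. Any bounded operator obeys $\|K\|=\sup_n\|KP_n\|$.

Let $\Lambda_M=\lim_{t\to\infty}t^{-1}\ln\|\mathcal U_M(t)\|$. The result of this section is the following.

*For every $s\ge0$, $|v|<1$ and $0<\eta<\pi$,*

$$\lim_{M\to0}\Lambda_M=\Lambda\equiv\max(\lambda_0,\lambda_B). \tag{15}$$

*Moreover, for each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all sufficiently small $M$ and all $t\ge0$,*

$$\|\mathcal U_M(t)\|\le C_\epsilon e^{(\Lambda+\epsilon)t}. \tag{16}$$

Throughout, constants are independent of $M$ and $n$. They depend on a time $T$ only when written $C_T$.

### A. Removal of nonresonant couplings

The soliton is analytic and decays exponentially in a strip around the real axis. Hence $W=W_\infty+W_1$, where $W_\infty$ is constant and Hermitian, and $\int e^{\kappa|p|}|\hat W_1(p)|\,dp<\infty$ for some $\kappa>0$.

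By Young's inequality, $W$ is bounded in the weighted norm $\|e^{\kappa|D-n|}F\|_2$, uniformly in $n$. Therefore

$$\|e^{\kappa|D-n|}\,\mathcal U(t)P_n\|_2\le e^{\kappa+C_0|t|}. \tag{17}$$

This holds for $\mathcal U_M$, and for every group obtained from it by deleting entries of $W$ or changing the real functions $\Omega_j$.

At fixed time a perturbation thus stays near its initial wave number. In particular, $L^2$ convergence of differences of the operators $\mathcal U(T)P_n$ implies convergence in $X$. Applying the Cauchy–Schwarz inequality to the windows within $1+C_0T/\kappa$ of $n$, and Eq. (17) to the others, we also find

$$\|\mathcal U(T)P_n\|\le C(1+T)^{1/2}\|\mathcal U(T)P_n\|_2+C . \tag{18}$$

Consider now a sequence of pairs $(M,n)$. Call an entry $(j,k)$ *nonresonant* if, for every fixed $L$,

$$\inf_{|q-n|,\,|q'-n|\le L}|\Omega_j(q)-\Omega_k(q')|\to\infty .$$

Let $W'$ be obtained from $W$ by deleting some nonresonant entries, and let $\mathcal U'$ be the corresponding group. Then, for fixed $T$,

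$$\|[\mathcal U_M(T)-\mathcal U'(T)]P_n\|\to0 . \tag{19}$$

To prove this, let $\mathcal P$ project on $|q-n|\le L$, and put $W_L=\mathcal PW\mathcal P$ and $W_L'=\mathcal PW'\mathcal P$. By Eq. (17) and Duhamel's formula, replacing $W,W'$ by $W_L,W_L'$ changes both evolutions by at most $C_Te^{-\kappa L}$ in $L^2$.

On the range of $\mathcal P$, define $Y$ by the Fourier kernel

$$Y_{jk}(q,q')=\frac{(W_L-W_L')_{jk}(q,q')}{\Omega_j(q)-\Omega_k(q')}$$

for deleted entries, and by zero otherwise. Young's inequality gives $\|Y\|_2\to0$. Since $\Omega Y-Y\Omega=W_L-W_L'$,

$$(1+Y)(\Omega+W_L)-(\Omega+W_L')(1+Y)=YW_L-W_L'Y\to0 .$$

By Duhamel's formula, the difference of the two truncated evolutions tends to zero. Letting $L\to\infty$ afterwards proves Eq. (19).

### B. Classification of resonances

At $q=n$, the differences of the frequencies (8) are, up to sign,

$$\Omega_1-\Omega_2=\Omega_3-\Omega_4=2n,\qquad \Omega_1-\Omega_3=\Omega_2-\Omega_4=2Mn^2,$$

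$$\Omega_1-\Omega_4=2n(Mn+1),\qquad \Omega_2-\Omega_3=2n(Mn-1).$$

Moving $q$ and $q'$ a bounded distance from $n$ changes them by $O(1+M|n|)$. Every sequence $(M,n)$ with $M\to0$ has a subsequence of one of the following four types.

**(a) $n$ is constant.** By Eq. (17) and Duhamel's formula the terms $\pm Mq^2$ can be dropped. Thus $\mathcal U_M(T)P_n\to\mathcal U_0(T)P_n$.

**(b) $n+1/M$ or $n-1/M$ is bounded.** The two cases are exchanged by $\mathcal C$, so consider the first. All off-diagonal entries except $(1,4)$ and $(4,1)$ are nonresonant. The terms $\pm Mp^2$ in Eq. (9) can be dropped as in (a).

Up to a vanishing error, components 1 and 4 therefore evolve by $e^{-ivT/M}E\,\mathcal U_B(T)E^{-1}$, where $E=e^{-i\xi/M}$. Components 2 and 3 see only real potentials and evolve unitarily in $L^2$.

**(c) $|n|\to\infty$ and $Mn^2\to h<\infty$.** The couplings between the pairs $(F_1,F_3)$ and $(F_2,F_4)$ are nonresonant, and $Mq^2$ can be replaced by $h$. The first pair then obeys

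$$i[\partial_t+(1-v)\partial_\xi]\begin{pmatrix}F_1\\F_3\end{pmatrix}=\begin{pmatrix}h+V_+&s\Phi_+^2\\-s\Phi_+^{*2}&-h-V_+\end{pmatrix}\begin{pmatrix}F_1\\F_3\end{pmatrix}.$$

Both waves travel along the same characteristic and cross the soliton once. Their $L^2$ norm grows by at most

$$\exp\left[\frac{s}{1-v}\int|\Phi_+|^2d\xi\right],$$

whatever the value of $T$. The second pair behaves in the same way. This is the wave-number range in which continuous waves can be destabilized [12], but a localized soliton produces only a finite gain.

**(d) $Mn^2\to\infty$ and both $|n\pm1/M|\to\infty$.** We have

$$\frac{2|n|}{1+M|n|}\ge\min\left(|n|,\frac1M\right),\qquad \frac{2Mn^2}{1+M|n|}\ge\min(Mn^2,|n|),$$

$$\frac{2|n|\,|Mn\pm1|}{1+M|n|}\ge\frac23\min\left(|n|,\left|n\pm\frac1M\right|\right).$$

For the last inequality, treat $M|n|<1/2$ and $M|n|\ge1/2$ separately. All off-diagonal entries are thus nonresonant, and the remaining evolution is unitary in $L^2$.

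In cases (c) and (d), Eq. (18) gives

$$\limsup\|\mathcal U_M(T)P_n\|\le C(1+T)^{1/2}. \tag{20}$$

### C. The unstable modes

Argument (c) also applies with $M=0$, so Eq. (20) holds for $\mathcal U_0$ as $|n|\to\infty$. It holds for $\mathcal U_B$ as well, since the two waves of Eq. (10) have different velocities and decouple at large wave number.

On a bounded range of wave numbers, each of these groups differs by a compact operator from the isometric group obtained by omitting $W_1$. This follows from Duhamel's formula, because $W_1P_n$ is Hilbert–Schmidt from $L^2$ to $H^1$. The essential norms of $\mathcal U_0(T)$ and $\mathcal U_B(T)$ are therefore at most $C(1+T)^{1/2}$.

We now use a standard theorem [19]. Suppose that the essential norm of a strongly continuous semigroup grows subexponentially, and let $\sigma>0$. Then the spectrum of its generator in $\mathrm{Re}\,\lambda\ge\sigma$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace the semigroup is $O(e^{\sigma t})$.

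If $\Lambda>0$, let $\Pi_0$ and $\Pi_B$ be the spectral projectors of the two groups on the eigenvalues with real part $\Lambda$. One of them may vanish. Choose $0<\sigma<\Lambda$ larger than the real parts of all other eigenvalues. If $\Lambda=0$, set $\Pi_0=\Pi_B=0$ and take any $\sigma>0$. In both cases

$$\|\mathcal U_0(t)(1-\Pi_0)\|+\|\mathcal U_B(t)(1-\Pi_B)\|\le Ce^{\sigma t}.$$

Each projector is a finite sum $\sum_jG_j\langle H_j,\cdot\,\rangle$ of generalized eigenfunctions $G_j\in X$ and adjoint ones $H_j\in X^*\subset H^{-1}$. These solve first-order differential equations with smooth bounded coefficients and invertible leading part. They therefore belong to every Sobolev space, and their Fourier transforms decay rapidly. The same argument shows that the eigenvalues in $X$ and in $L^2$ agree.

Let $\Pi_B$ act on components 1 and 4 and annihilate the others, and define

$$\Pi_M=\Pi_0+E\Pi_BE^{-1}+\mathcal CE\Pi_BE^{-1}\mathcal C . \tag{21}$$

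The three terms are concentrated near $q=0$, $-1/M$ and $1/M$. There are constants $C$ and $r$ such that, for each fixed $T$ and all sufficiently small $M$,

$$\|\Pi_M\mathcal U_M(T)-\mathcal U_M(T)\Pi_M\|=o(1),\qquad \|\mathcal U_M(T)(1-\Pi_M)\|\le Ce^{\sigma T}, \tag{22}$$

$$\frac{e^{\Lambda T}}{C(1+T)^r}\|\Pi_MF\|\le\|\mathcal U_M(T)\Pi_MF\|\le C(1+T)^re^{\Lambda T}\|\Pi_MF\| . \tag{23}$$

For Eq. (23), note that $\Pi_MF$ is a sum of three pieces which, apart from their carriers, lie in fixed finite-dimensional spaces. The pieces separate in wave number as $M\to0$, so the norm of the sum is comparable to the sum of the norms. By (a) and (b), they evolve with vanishing relative error under $\mathcal U_0$, $\mathcal U_B$ and its conjugate. On these spaces every eigenvalue has real part $\Lambda$, and the powers of $T$ allow for Jordan blocks.

For Eq. (22), it suffices to apply the operators to $P_n$ along sequences of the four types.

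- In case (a) only $\Pi_0$ contributes in the limit. It commutes with $\mathcal U_0$, and the bound on $\mathcal U_0(1-\Pi_0)$ applies.
- In case (b) the same holds with $\Pi_B$ and $\mathcal U_B$. The other two components contribute at most $C(1+T)^{1/2}$.
- In cases (c) and (d) both $\Pi_MP_n$ and $\Pi_M\mathcal U_M(T)P_n$ tend to zero, by Eq. (17). Equation (20) then gives the bound.

### D. Upper and lower bounds

Given $\epsilon>0$, Eqs. (22) and (23) yield $\|\mathcal U_M(T)\|\le e^{(\Lambda+\epsilon)T}$ for one large $T$ and all small $M$. If $\Lambda=0$ we take $\sigma<\epsilon$ here. Iteration proves Eq. (16).

Equation (7) conserves $\int(|F_1|^2+|F_2|^2-|F_3|^2-|F_4|^2)\,d\xi$, so $\Lambda_M\ge0$. This settles Eq. (15) when $\Lambda=0$.

For $0<\epsilon<\Lambda$ we use an invariant cone, in a form that will also serve in Section V. There are $T$ and $\epsilon_1>0$ with the following property for all small $M$. If

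$$\|F\|\le2\|\Pi_MF\|,\qquad \|F'-\mathcal U_M(T)F\|\le\epsilon_1\|F\|,\qquad \|\Pi'-\Pi_M\|\le\epsilon_1, \tag{24}$$

then

$$\|F'\|\le2\|\Pi'F'\|,\qquad \|\Pi'F'\|\ge e^{(\Lambda-\epsilon)T}\|\Pi_MF\| . \tag{25}$$

To see this, put $x=\|\Pi_MF\|$ and $x'=\|\mathcal U_M(T)\Pi_MF\|$. By Eq. (23) we can fix $T$ so that

$$x'\ge10\max\left(Ce^{\sigma T},\,e^{(\Lambda-\epsilon)T}\right)x ,$$

with $C$ from Eq. (22). That equation then gives

$$\|F'\|\le x'+2(Ce^{\sigma T}+\epsilon_1)x,\qquad \|\Pi'F'\|\ge x'-[C_T\epsilon_1+o(1)]x .$$

For small $\epsilon_1$ and $M$, the first bound is at most $1.3x'$ and the second is at least $0.9x'$. Equation (25) follows.

The cone $\|F\|\le2\|\Pi_MF\|$ contains a physical perturbation. Let $G$ be an eigenfunction of $\mathcal U_0$, or $E$ times an eigenfunction of $\mathcal U_B$, whose eigenvalue has real part $\Lambda$. Put $F_*=G+\mathcal CG$, first multiplying $G$ by $i$ if this sum vanishes. Then $\|\Pi_MF_*-F_*\|=o(\|F_*\|)$.

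Iterating Eq. (25) from $F_*$, with $F'=\mathcal U_M(T)F$ and $\Pi'=\Pi_M$, gives $\Lambda_M\ge\Lambda-\epsilon$. This completes the proof of Eq. (15).

## V. Soliton lifetime

For $M>0$ the soliton solves Eq. (3) only up to the residual $M\Phi''$. We therefore state the consequences of Eq. (15) for exact solutions near $\Phi$, without assuming that an exact soliton exists.

We identify $u$ with the four-vector $(u,u^*)$. The symmetries $Su=e^{i\theta}u(\xi-\xi_0)$ are isometries of $X$ and map solutions to solutions. The distance to the soliton orbit is $d(u)=\inf_S\|u-S\Phi\|$. Since $X$ is an algebra, Eq. (3) has a unique solution for as long as its norm remains bounded.

*For every $\epsilon>0$ there are $d_0,M_0,C>0$ such that the following hold for $0<M<M_0$ and $0<\delta<d_0$.*

*(i) Every solution with $\|u(0)-\Phi\|\le\delta$ obeys*

$$\|u(t)-\Phi\|\le C(\delta+M)e^{(\Lambda+\epsilon)t} \tag{26}$$

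*as long as the right-hand side does not exceed $d_0$.*

*(ii) Let $\Lambda>\epsilon$. For every $u(0)\in X$ there is a state $\tilde u(0)$ at distance $\delta$ from it such that at least one of the two solutions reaches $d\ge d_0$ no later than*

$$t=\frac{\ln(1/\delta)}{\Lambda-\epsilon}+C . \tag{27}$$

### A. Persistence

For $F=u-\Phi$ with $\|F\|\le1$, Duhamel's formula and Eq. (16) give

$$\|F(t)\|\le C_\epsilon e^{(\Lambda+\epsilon)t}\delta+C\int_0^te^{(\Lambda+\epsilon)(t-t')}\left(M+\|F(t')\|^2\right)dt' .$$

Insert the trial bound $\|F(t')\|\le C_1(\delta+M)e^{(\Lambda+\epsilon)t'}$. For large $C_1$, the terms in $\delta$ and $M$ contribute less than half of this bound. The quadratic term contributes less than a quarter while the bound is below a small constant $d_0$. A continuity argument proves (i).

### B. Instability

Take $T$ and $\epsilon_1$ from Section IV D, and write $\hat d=d_0+M$. We first fix a small $d_1$, and then take $d_0$ and $M_0$ much smaller than $d_1$. Suppose that $u$ and $\tilde u$ both satisfy $d<d_0$ up to time $k_*T$.

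Choose symmetries $S_k$ with $\|u(kT)-S_k\Phi\|<d_0$, and define

$$F_k=S_k^{-1}(\tilde u-u)(kT).$$

We choose $\tilde u(0)$ so that $F_0=\delta F_*/\|F_*\|$. We show by induction that every $F_k$ with $k\le k_*$ lies in the cone and has norm at most $d_1$.

First, any such $F_k$ is in fact of order $\hat d$. Both solutions are within $d_0$ of the orbit, so $F_k=S\Phi-\Phi+O(d_0)$ for some $S$. The soliton is localized, and $\Phi'$ and $i\Phi$ are linearly independent over the reals. The shift and phase of $S$ are therefore $O(\|F_k\|+d_0)$. Thus $F_k$ is a real combination of $\Phi'$ and $i\Phi$, up to an error $O(\|F_k\|^2+d_0)$.

These two vectors are zero modes for $M=0$, so $\Pi_0$ annihilates them. They are smooth, so the other two terms of Eq. (21) map them to $O(M)$. Hence

$$\|F_k\|\le2\|\Pi_MF_k\|\le C\left(\|F_k\|^2+\hat d\right).$$

If $d_1\le1/(2C)$, this gives $\|F_k\|\le2C\hat d$.

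Next, Gronwall's inequality keeps both solutions within $C_T\hat d$ of $S_k\Phi$ during the following time step. Subtract their equations, in which the residual $M\Phi''$ cancels. The vector $F'=S_k^{-1}(\tilde u-u)((k+1)T)$ then satisfies

$$\|F'-\mathcal U_M(T)F_k\|\le C_T\hat d\,\|F_k\| .$$

In particular $\|F_{k+1}\|=\|F'\|\le C_T\hat d\le d_1$.

Finally, $S=S_k^{-1}S_{k+1}$ moves $\Phi$ by at most $C_T\hat d$, so its shift and phase are of that order. Put $\Pi'=S\Pi_MS^{-1}$. A shift multiplies the carrier $E$ by the rapidly varying factor $e^{i\xi_0/M}$, but this factor cancels in $E\Pi_BE^{-1}$. The smoothness of $G_j$ and $H_j$ therefore gives $\|\Pi'-\Pi_M\|\le C_T\hat d$, uniformly in $M$.

Conditions (24) now hold if $\hat d$ is small. Since $F'=SF_{k+1}$, we have $\|\Pi'F'\|=\|\Pi_MF_{k+1}\|$. Equation (25) places $F_{k+1}$ in the cone and completes the induction. It also gives

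$$\frac\delta2\,e^{(\Lambda-\epsilon)k_*T}\le\|\Pi_MF_{k_*}\|\le Cd_1 .$$

This bounds $k_*T$ and proves (ii).

### C. Applications

Let $\Lambda>\epsilon$. By (ii), the initial states that remain near the soliton forever contain no open set. Let $t_M(\delta)$ be the shortest time in which a solution starting within $\delta$ of $\Phi$ reaches $d=d_0$. Statements (i) and (ii) give

$$\frac{\ln[1/(\delta+M)]}{\Lambda+\epsilon}-C\ \le\ t_M(\delta)\ \le\ \frac{\ln(1/\delta)}{\Lambda-\epsilon}+C . \tag{28}$$

For $\delta\ge M$ the two bounds agree to leading order, up to the arbitrarily small $\epsilon$. Reducing $M$ does not remove the instability.

In the model of Ref. [4], every soliton with $N_s>N_c$, that is, with $\eta(1-v^2)>\pi/2$, is thus nonlinearly unstable for small $M$. For sodium, with a wavelength of 589 nm and $a_{sc}\approx2.75$ nm, Eq. (1) gives about $10^3$ atoms per $\mu\mathrm m^2$ of transverse area. The transverse control pulses of Ref. [4] change the sublevel without changing the axial momentum. Applied to a soliton, they place atoms directly in the backscattering channel.

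For a soliton at rest and general $s$, the threshold is $\eta=\pi(1+s)/4$. The case $s=0$ shows that coupled-mode stability does not imply stability in the exact GPE. There the coupled-mode equations are the massive Thirring model, whose solitons are orbitally stable in $L^2$ for all $0<\eta<\pi$ [20]. Yet those with $\eta>\pi/4$ are unstable in Eq. (2) for every sufficiently small $M>0$, with a growth rate that does not vanish with $M$.

## VI. Summary

We have determined how the kinetic energy neglected in coupled-mode theory affects the stability of spinor gap solitons. In the limit $M\to0$ it adds exactly one source of exponential growth, backscattering between the two sublevels. This channel reduces to a Zakharov–Shabat problem whose potential has the profile of the soliton density.

For $N_s\le N_c$, the growth rate of the exact GPE tends to the coupled-mode value. For $N_s>N_c$, with equal interactions or zero velocity, the soliton is nonlinearly unstable and has the lifetime (28). Equation (1) therefore limits the number of atoms that one such soliton can carry stably through an interferometer, whatever the laser intensity.

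These results concern the one-dimensional, two-level mean-field model, with the soliton fixed as $M\to0$. We have not computed $\lambda_0$, and $\Lambda=0$ gives the bound (26) but not stability for all time. For moving solitons with $s\neq1$, Eqs. (12), (15) and (28) remain valid, but we have shown only that the backscattering threshold is not below $N_c$.
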